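\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\title{The Distribution of Non-Commutative Rademacher Series\\
via the Laplace Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Montgomery-Smith's two-sided
estimate for the tail of a non-commutative Rademacher series. The main step
is a lower bound for the Laplace transform of a single term, obtained by
translating a Gaussian matrix. The constants are explicit, and the
commutative case is not assumed.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\emph{A.M.S. subject
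classification:} 60G50, 60E15, 60B20, 43A46.}}

\section{Introduction}

Let $r_1,r_2,\ldots$ be independent symmetric random signs, and let
$a=(a_n)$ be a non-zero real sequence in $\ell_2$. By Khintchine's
inequality \cite{Kh}, each $L_p$ norm of $\sum a_nr_n$, $p<\infty$, is
equivalent to $\|a\|_2$, whereas the $L_\infty$ norm is $\|a\|_1$. Rodin and
Semyonov \cite{RS} computed the norm in many of the rearrangement invariant
spaces that lie between these extremes.

The whole distribution is governed by the $K$-functional
\[
 K_{1,2}(a,t)=\inf\{\,\|a'\|_1+t\|a''\|_2 : a=a'+a''\,\},\qquad t>0 .
\]
Indeed, Montgomery-Smith \cite{Mo1} proved that
\[
 \Pr\Bigl(\sum a_nr_n>c\,K_{1,2}(a,t)\Bigr)\le c\,e^{-t^2/c},\qquad
 \Pr\Bigl(\sum a_nr_n>c^{-1}K_{1,2}(a,t)\Bigr)\ge c^{-1}e^{-ct^2},
\]
where $c$ stands for a positive universal constant. Related bounds are due
to Montgomery and Odlyzko \cite{MO}. Hitczenko \cite{Hi} deduced that the
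$L_p$ norm of the series is equivalent to $K_{1,2}(a,\sqrt p)$, uniformly in
$p\ge1$.

In \cite{Mo2}, Montgomery-Smith extended his tail estimate to series in
which the signs are replaced by random orthogonal matrices. Our aim is to
give a much simpler proof of that extension. None of the results just quoted
will be used in it.

\section{The Non-Commutative Rademacher Series}

All matrices are real. We write $O_d$ for the group of $d\times d$
orthogonal matrices, $|A|$ for $(A^*A)^{1/2}$, and $\|A\|_2$ and
$\|A\|_\infty$ for the Hilbert--Schmidt and operator norms.

Let $d_n$ be positive integers, let $A_n$ be a $d_n\times d_n$ matrix, and
let the $\epsilon_n$ be independent, with $\epsilon_n$ distributed according
to Haar measure on $O_{d_n}$. The series in question is
\[
 S_\epsilon=\sum_{n=1}^\infty d_n\tr(\epsilon_nA_n).
\]
Let $s=(s_m)$ list the singular values of all the $A_n$, those of $A_n$ being
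repeated $d_n$ times each. We assume that $0<\|s\|_2<\infty$. (Otherwise
either $S_\epsilon=0$ or $K_{1,2}(s,t)=\infty$.) The series then converges
almost surely and in $L_2$; see Section~4.

Fig\`a-Talamanca and Rider \cite{FR} proved Khintchine's inequality for such
series, and Marcus and Pisier \cite{MP} compared them with series of Gaussian
matrices. The main result of \cite{Mo2} is the following, which we state with
explicit constants. We have not tried to optimize them.

\begin{theorem}\label{main}
For every $t>0$,
\begin{enumerate}
\item[\rm i)] $\Pr\bigl(S_\epsilon>3K_{1,2}(s,t)\bigr)\le e^{-t^2}$;
\item[\rm ii)] $\Pr\bigl(S_\epsilon>\frac1{128}K_{1,2}(s,t)\bigr)
   \ge e^{-384\max\{t,2\}^2}\ge e^{-1536}\,e^{-384t^2}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
There is a universal constant $c$ such that for every $u>0$,
\[
 c^{-1}\Pr\Bigl(\sum s_mr_m>cu\Bigr)\le\Pr(S_\epsilon>u)
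 \le c\,\Pr\Bigl(\sum s_mr_m>u/c\Bigr).
\]
\end{corollary}

As noted in \cite{Mo2}, this corollary carries the norm formulas of Rodin and
Semyonov and of Hitczenko over to $S_\epsilon$.

The difficulty lies in part (ii). The proof in \cite{Mo2}, the only earlier
one we know, first compares the tail of $S_\epsilon$ with those of two
truncated Gaussian series. This uses vector-valued moment inequalities and a
principle for passing from moments of maxima to tails. It then treats four
regimes of singular values by separate arguments, which call on Gaussian
concentration and on the commutative theorem.

We work instead with the Laplace transform, which factors over $n$, so that
only one matrix has to be considered. Section~3 shows that for this matrix the
logarithm of the transform is of order $d\sum_i\min\{a_i,a_i^2\}$, where the
$a_i$ are the singular values. A single translation of a Gaussian matrix gives
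the lower bound, whatever the sizes of the $a_i$. It loses a factor $2$, which
we could not afford in an infinite product, but a variance computation removes
the loss. Section~4 reads off the tails by the inequalities of Markov and
Cauchy--Schwarz.

What is new is Proposition~\ref{lower} and its use in place of the comparison
theorems and the four regimes. The individual tools are known, and we prove
what we need of them. Lemma~\ref{contr}, Lemma~\ref{gauss} and the averaging
in Proposition~\ref{upper} are forms of results and arguments in \cite{MP},
and the subgaussian bound they yield is essentially that of \cite{FR}.
Truncating a Gaussian matrix by its operator norm is an idea of \cite{Mo2}.
Translating Gaussian measure and then symmetrizing is the Cameron--Martin
argument familiar from the proof of the dual Sudakov inequality
\cite[Chapter~3]{LT}. The duality in Lemma~\ref{K} is standard, and is used in
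\cite{Mo1}. The last step is the Paley--Zygmund argument applied to an
exponential; see \cite{Ka}, and \cite[Theorem~1]{ZZ} for a general
formulation.

\section{The Proof of Theorem 2.1 --- Part I}

In this section $d$ is fixed and $\epsilon$ is Haar distributed on $O_d$. For
a $d\times d$ matrix $A$ with singular values $a_1,\ldots,a_d$, put
\[
 F(A)=\E\,e^{d\tr(\epsilon A)},\qquad
 w(A)=d\sum_{i=1}^d\min\{a_i,a_i^2\}.
\]
The function $F$ is convex. For $U,V\in O_d$, the invariance of Haar measure
shows that $\tr(\epsilon UAV)$ has the law of $\tr(\epsilon A)$, and so
$F(UAV)=F(A)$. In comparing $F$ with $w$ we may therefore take $A$ to be
diagonal, with entries $a_i$. Then $X=d\tr(\epsilon A)=d\sum a_i\epsilon_{ii}$
is symmetric. Also $\E\,\epsilon_{ii}^2=1/d$, and changing the sign of a row
shows that $\E\,\epsilon_{ii}\epsilon_{jj}=0$ for $i\ne j$. Hence
\begin{equation}\label{var}
 \E X^2=d\|A\|_2^2\ge w(A).
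\end{equation}

\begin{lemma}\label{contr}
If $\|T\|_\infty\le1$, then $F(TA)\le F(A)$.
\end{lemma}

\begin{proof}
Write $T=UDV$ with $U,V\in O_d$ and $D$ diagonal with entries in $[0,1]$.
Since $D$ is a convex combination of diagonal matrices of signs, $T$ is a
convex combination of orthogonal matrices. Now use the convexity and the
invariance of $F$.
\end{proof}

Let $G$ be a $d\times d$ matrix of independent Gaussian entries with mean $0$
and variance $1/d$, independent of $\epsilon$. Its density is proportional to
$\exp(-d\|\cdot\|_2^2/2)$, so its law is unchanged by multiplication by an
orthogonal matrix on either side. We need two standard facts about $G$.

\begin{lemma}\label{gauss}
{\rm i)} $\E|G|=\delta\,\mathrm{Id}$ with $\delta\ge1/\sqrt3$.\qquad
{\rm ii)} $\Pr(\|G\|_\infty\le7)\ge\frac12$.
\end{lemma}

\begin{proof}
i) The symmetric matrix $\E|G|$ is invariant under orthogonal conjugation, and
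so has the form $\delta\,\mathrm{Id}$. Let $\sigma$ be a singular value of $G$
chosen uniformly at random. Then $\E\sigma=\delta$ and $\E\sigma^2=1$. If
$g_1,\ldots,g_d$ are the columns of $\sqrt d\,G$, then
\[
 \E\sigma^4=d^{-3}\sum_{i,j}\E\langle g_i,g_j\rangle^2
 =d^{-3}\bigl(d^2(d+2)+d^2(d-1)\bigr)\le3 .
\]
H\"older's inequality gives
$1=(\E\sigma^2)^3\le(\E\sigma)^2\,\E\sigma^4\le3\delta^2$.

ii) Let $N$ be a maximal $\frac14$-separated subset of the unit sphere.
Comparing volumes, it has at most $9^d$ points. Approximating unit vectors by
points of $N$ gives
$\|G\|_\infty\le\max_{x,y\in N}\langle Gx,y\rangle+\frac12\|G\|_\infty$.
Each $\langle Gx,y\rangle$ is centered Gaussian with variance $1/d$, and so
$\Pr(\|G\|_\infty>7)\le81^d\,e^{-d(7/2)^2/2}<\frac12$.
\end{proof}

\begin{proposition}\label{upper}
For every $A$ we have $F(A)\le e^{3w(A)/2}$.
\end{proposition}

\begin{proof}
Let $M$ be any matrix. By polar decomposition, $F(|G|M)=F(GM)$. Since
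$\epsilon G$ has the law of $G$, Jensen's inequality gives
\[
 F(\delta M)\le\E F(|G|M)=\E F(GM)=\E\,e^{d\tr(GM)}=e^{d\|M\|_2^2/2}.
\]
Split the diagonal matrix $A$ as $A'+A''$, where $A'$ keeps the entries greater
than $1$. Using $|\epsilon_{ii}|\le1$ and taking $M=A''/\delta$, we get
\[
 F(A)\le e^{d\tr A'}F(A'')
 \le\exp\bigl(d\tr A'+\tfrac32d\|A''\|_2^2\bigr)\le e^{3w(A)/2}.\qedhere
\]
\end{proof}

We come to the main step.

\begin{proposition}\label{lower}
For every $A$ we have $F(8A)\ge e^{w(A)/4}$.
\end{proposition}

\begin{proof}
Take $A$ diagonal, write $w=w(A)$, and let $B$ be the diagonal matrix with
entries $\min\{1,a_i\}$. Thus
\[
 \|B\|_\infty\le1,\qquad d\|B\|_2^2\le d\tr(BA)=w .
\]
We apply Lemma~\ref{contr} with $T=G/8$, and recall that $\epsilon G$ has the
law of $G$ and the same norm. Then we translate the variable of integration by
$B$, which multiplies the Gaussian density by
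$\exp(-d\tr(GB)-d\|B\|_2^2/2)$. This gives
\begin{align*}
 F(8A)&\ge\E\bigl(F(GA)\,\chi_{\|G\|_\infty\le8}\bigr)
       =\E\bigl(e^{d\tr(GA)}\chi_{\|G\|_\infty\le8}\bigr)\\
      &=e^{d\tr(BA)-d\|B\|_2^2/2}\;
        \E\bigl(e^{d\tr(G(A-B))}\chi_{\|G+B\|_\infty\le8}\bigr)\\
      &\ge e^{w/2}\;\E\bigl(e^{d\tr(G(A-B))}\chi_{\|G\|_\infty\le7}\bigr).
\end{align*}
By the symmetry $G\mapsto-G$, the exponential in the last expectation may be
replaced by a hyperbolic cosine, which is at least $1$. So
Lemma~\ref{gauss}(ii) yields $F(8A)\ge\frac12e^{w/2}$. On the other hand,
\eqref{var} yields $F(8A)=\E\cosh(8X)\ge1+w$. It remains to observe that
$\frac12e^{w/2}\ge e^{w/4}$ for $w\ge4$, and that $1+w\ge e^{w/4}$ for
$0\le w\le4$ by convexity.
\end{proof}

\section{The Proof of Theorem 2.1 --- Part II}

We return to the series. For $\theta\ge0$ put
\[
 H(\theta)=\sum_m\min\{\theta s_m,\theta^2s_m^2\}=\sum_n w(\theta A_n),
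\]
where $w(\theta A_n)$ is computed with $d=d_n$.

\begin{proposition}\label{laplace}
For every $\theta>0$ we have $\E\,e^{\theta S_\epsilon}\le e^{3H(\theta)/2}$
and $\E\,e^{8\theta S_\epsilon}\ge e^{H(\theta)/4}$.
\end{proposition}

\begin{proof}
The terms of $S_\epsilon$ are independent and centered, and by \eqref{var}
their variances sum to $\|s\|_2^2$. So the partial sums $S_N$ converge almost
surely and in $L_2$. By Fatou's lemma,
$\E\,e^{\theta S_\epsilon}\le\liminf\E\,e^{\theta S_N}$. By Jensen's
inequality, applied to the centered independent remainder $S_\epsilon-S_N$, we
have $\E\,e^{8\theta S_\epsilon}\ge\E\,e^{8\theta S_N}$ for every $N$. Now
multiply the bounds of Propositions~\ref{upper} and~\ref{lower} over $n\le N$,
and let $N\to\infty$.
\end{proof}

\begin{lemma}\label{K}
For every $t>0$ there is $\theta>0$ such that $H(\theta)=t^2$ and
\[
 t^2\le\theta K_{1,2}(s,t)\le2t^2 .
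\]
\end{lemma}

\begin{proof}
Since $0<\|s\|_2<\infty$, the function $H$ is continuous and increases from $0$
to $\infty$. Choose $\theta$ with $H(\theta)=t^2$. If $s'$ keeps the entries of
$s$ greater than $1/\theta$, and $s''=s-s'$, then $\theta\|s'\|_1\le t^2$ and
$\theta\|s''\|_2\le t$. This proves the right hand inequality.

For the other, let $b_m=\min\{1,\theta s_m\}$. Then $\|b\|_\infty\le1$ and
$\|b\|_2^2\le\theta\sum b_ms_m=t^2$. So every decomposition $s=s'+s''$
satisfies $t^2=\theta\sum b_ms_m\le\theta(\|s'\|_1+t\|s''\|_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $K=K_{1,2}(s,t)$, and take $\theta$ from Lemma~\ref{K}. By Markov's
inequality and Proposition~\ref{laplace},
\[
 \Pr(S_\epsilon>3K)\le\Pr(\theta S_\epsilon>3t^2)\le e^{-3t^2}e^{3t^2/2}
 \le e^{-t^2},
\]
which is part (i).

For part (ii) we may suppose that $t\ge2$, since $K_{1,2}(s,t)$ is
non-decreasing in $t$. Outside the event $\{S_\epsilon>K/128\}$ we have
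$8\theta S_\epsilon\le t^2/8$. Also $H(16\theta)\le256H(\theta)$, so that
$\E\,e^{16\theta S_\epsilon}\le e^{384t^2}$. Therefore, by
Proposition~\ref{laplace} and the Cauchy--Schwarz inequality,
\[
 e^{t^2/4}\le\E\,e^{8\theta S_\epsilon}
 \le e^{t^2/8}+e^{192t^2}\Pr(S_\epsilon>K/128)^{1/2}.
\]
Since $e^{t^2/4}-e^{t^2/8}\ge e-\sqrt e>1$, we conclude that
$\Pr(S_\epsilon>K/128)\ge e^{-384t^2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The series $\sum s_mr_m$ is the case in which every $d_n=1$, and it has the
same sequence $s$. Let $S$ and $S'$ be the two series, in either order. The
function $K(t)=K_{1,2}(s,t)$ is concave, hence continuous, and tends to $0$ as
$t\to0$. If $u\ge3K(t)$ for all $t$, then $\Pr(S>u)=0$ by
Theorem~\ref{main}(i). Otherwise $u=3K(t)$ for some $t$. Since
$K(t/20)\ge K(t)/20$, the two parts of the theorem give
\[
 \Pr(S>u)\le e^{-t^2}
 \le e^{1536}\Pr\bigl(S'>\tfrac1{128}K(t/20)\bigr)
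 \le e^{1536}\Pr(S'>u/7680).\qedhere
\]
\end{proof}

\end{document}
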